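# Separable isogenies of supersingular K3 surfaces and the dimension of the Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Brauer group of a surface in characteristic $p$ has positive dimension, then this dimension increases strictly in every separable cover of degree divisible by $p$. We deduce that a dominant rational map between supersingular K3 surfaces is separable if and only if its degree is prime to $p$. Such maps preserve the Artin invariant, and for odd $p$ a separable isogeny class contains at most two surfaces. This bound is attained.

## Introduction

An isogeny between K3 surfaces, in the sense of Inose [In], is a dominant rational map. Inose showed that two complex K3 surfaces of Picard number $20$ are isogenous exactly when their discriminants differ by a rational square. In particular their isogeny classes are infinite.

In characteristic $p$ the surfaces of maximal Picard number are the supersingular ones. Their Néron–Severi lattice has rank $22$ and discriminant $-p^{2\sigma}$, where $1\le\sigma\le10$ is the Artin invariant. The isogeny problem for these surfaces goes back to Rudakov and Shafarevich [RS1], and work on it has concentrated on inseparable maps, cf. [Li] and the correction in [BL2]. Recently Zou [Zo] proved that all supersingular K3 surfaces with $\sigma\le9$ are unirational. Hence any two of them dominate each other inseparably.

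This article treats the separable isogenies, which turn out to be almost completely rigid. The difficult case is a separable map of degree divisible by $p$. Such a map need not be Galois, it may be wildly ramified, and it does not split integral cohomology. Between ordinary abelian surfaces there are many maps of this kind. We show that between supersingular K3 surfaces there are none.

The obstruction makes sense for every smooth projective surface $X$ over an algebraically closed field of characteristic $p$. Up to a finite group, $\operatorname{Br}(X)[p^a]$ is the group of points of a unipotent algebraic group, whose dimension we call $t_a(X)$. These numbers become constant for large $a$. Their limit $t(X)$ is the *dimension of the Brauer group*. It is at most $h^2(X,\mathcal O_X)$, and it equals $1$ for a supersingular K3 surface.

Two observations now have to be combined. A separable cover kills only finitely many Brauer classes. On the other hand, it multiplies Milne's duality pairing by its degree. So the classes annihilated by the degree survive in the cover and become orthogonal to the pulled-back Brauer group. As the pairing on the cover is non-degenerate, new classes have to appear.

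**Main Theorem 1.** *Let $f:Y\dashrightarrow X$ be a separable dominant rational map between smooth projective surfaces, and let $p^a$ be the largest power of $p$ dividing $\deg f$. Then*
$$t(Y)\ \ge\ t(X)+t_a(X)\ \ge\ t(X)+\min\{a,t(X)\}.$$

There is no hypothesis on $p$, on the ramification, or on the Galois closure. For elliptic surfaces over finite fields the theorem says that a positive Iwasawa $\mu$-invariant grows in every geometric separable extension of degree divisible by $p$, cf. 3.2.3.

Once the degree is known to be prime to $p$, one can compare crystalline periods. This works for any source of geometric genus one.

**Main Theorem 2.** *Let $Y$ be a smooth projective surface with $h^2(Y,\mathcal O_Y)=1$. For $i=1,2$ let $f_i:Y\dashrightarrow X_i$ be a separable dominant rational map of degree $d_i$ to a supersingular K3 surface.*

*a) The degrees $d_1$ and $d_2$ are prime to $p$.*

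*b) The surfaces $X_1$ and $X_2$ have the same Artin invariant.*

*c) If $p$ is odd and $d_1d_2$ is a square modulo $p$, then $X_1\cong X_2$.*

*Moreover, for odd $p$ each class of the equivalence relation generated by separable isogenies of supersingular K3 surfaces has at most two elements. In Artin invariant $2$, all but finitely many classes have exactly two.*

The closest earlier results on a) concern quotients by groups of order $p$. Katsura [Ka] treated Kummer surfaces in characteristic $2$. Dolgachev and Keum [DK] and Matsumoto [Ma] studied wild cyclic quotients of K3 surfaces and their heights. Those arguments rest on the local structure of the fixed points, which has no counterpart for a general rational map. Comparisons of Artin invariants under maps of degree prime to $p$ go back to Shioda [Sh]. Part c) uses the Torelli theorem of Ogus [Og2], and its conclusion resembles the theorem of Lieblich and Olsson [LO] that a supersingular K3 surface has no non-trivial Fourier–Mukai partner.

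We do not settle Artin's unirationality conjecture in its remaining case $\sigma=10$. Part b) shows that no chain of separable isogenies can reduce this case to Zou's theorem.

Section 2 recalls flat duality and turns it into a self-duality of the Brauer group, up to isogeny. Main Theorem 1 is proved in section 3. Section 4 compares periods and proves Main Theorem 2. It ends with examples showing that both theorems are sharp, and with the questions that remain open.

## 1 Notations

The following conventions are used throughout.

- $k$ is an algebraically closed field of characteristic $p>0$, and $W$ is its ring of Witt vectors, with Frobenius $\phi$.
- A *surface* is a connected smooth projective surface over $k$.
- A dominant rational map of surfaces is *separable* if the extension of function fields is separable.
- $\operatorname{Br}(V)=H^2_{\text{ét}}(V,\mathbb G_m)$. Cohomology with coefficients in $\mu_{p^n}$ is flat cohomology.
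- $M[m]$ is the kernel of multiplication by $m$ on $M$.
- A *perfect group* is the perfection of a commutative algebraic group over $k$. We identify it with its group of $k$-points. It is finite if and only if it has dimension zero.
- A K3 surface $X$ is *supersingular* if its Picard number is $22$. Its Artin invariant is $\sigma(X)$.

## 2 The dimension of the Brauer group

This section contains everything we need about flat cohomology. The two theorems in 2.1 are quoted, and the remaining statements are deduced from them.

### 2.1 Flat cohomology

Let $\pi:X\to\operatorname{Spec}k$ be a surface. On perfect $k$-schemes the sheaves $R^r\pi_*\mu_{p^n}$ are represented by perfect unipotent groups, with groups of points $H^r(X,\mu_{p^n})$, cf. [Mi1], [Be]. Pullbacks and the maps in long exact sequences are therefore morphisms of perfect groups. Let $U^r_n(X)$ be the identity component of $H^r(X,\mu_{p^n})$.

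For a connected perfect unipotent group $U$, let $U^\vee=\underline{\operatorname{Ext}}^1(U,\mathbb Q_p/\mathbb Z_p)$ be its Serre dual. This is a connected perfect unipotent group of the same dimension. The dual of a homomorphism with finite kernel is surjective, cf. [Be].

Write $\nu_n(r)=W_n\Omega^r_{X,\log}$, so that $R\pi_*\mu_{p^n}=R\pi_*\nu_n(1)[-1]$.

**Theorem 2.1.1** (Milne; [Mi1], [Be], [Mi2, §1]). *There is a trace isomorphism $R^2\pi_*\nu_n(2)\cong\mathbb Z/p^n$ sending the class of a closed point to $1$. Together with the product $\nu_n(1)\times\nu_n(1)\to\nu_n(2)$ it induces an isomorphism*
$$R\pi_*\mu_{p^n}\ \xrightarrow{\sim}\ R\underline{\operatorname{Hom}}_{\mathbb Z/p^n}(R\pi_*\mu_{p^n},\mathbb Z/p^n)[-4].$$
*On identity components this gives an isomorphism $\theta_X:U^3_n(X)\xrightarrow{\sim}U^2_n(X)^\vee$.*

**Definition 2.1.2.** Put $t_n(X)=\dim U^2_n(X)$ for $n\ge1$, and $t_0(X)=0$.

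**Theorem 2.1.3** ([IR, IV.3], [Cr], [Mi2]). *For large $n$, the number $t_n(X)$ equals the domino number $T^{0,2}(X)$, which we denote by $t(X)$. One has*
$$t(X)=\chi(\mathcal O_X)-1+\tfrac12b_1(X)-\sum_{s<1}(1-s),$$
*where $s$ runs through the slopes of $H^2_{\rm cris}(X/W)$, counted with multiplicity.*

Since $b_1(X)\le2h^1(X,\mathcal O_X)$, this gives $t(X)\le h^2(X,\mathcal O_X)$. For a supersingular K3 or abelian surface all slopes on $H^2$ equal $1$, so $t(X)=1$.

The link with the Brauer group is the Kummer sequence
$$0\to\operatorname{NS}(X)/p^n\to H^2(X,\mu_{p^n})\to\operatorname{Br}(X)[p^n]\to0,\tag{$\star$}$$
whose first term is finite.

**Lemma 2.1.4.** *Let $X$ be a surface.*

*a) For $a\le n$, the group $U^2_n(X)[p^a]$ has dimension $t_a(X)$.*

*b) One has $t_a(X)\le t_{a+1}(X)$, with equality if and only if $\operatorname{Br}(X)[p^{a+1}]/\operatorname{Br}(X)[p^a]$ is finite.*

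*c) One has $t_a(X)\ge\min\{a,t(X)\}$.*

*d) The numbers $t_a(X)$ are birational invariants.*

*Proof.* The inclusion $\mu_{p^a}\subset\mu_{p^n}$ induces a morphism
$$\iota:H^2(X,\mu_{p^a})\to H^2(X,\mu_{p^n})$$
lifting the inclusion of the torsion subgroups of $\operatorname{Br}(X)$. By $(\star)$ its kernel is finite.

a) The image of $\iota$ is killed by $p^a$. Conversely, an element killed by $p^a$ maps into $\operatorname{Br}(X)[p^a]$, so it lies in $\operatorname{im}\iota+\operatorname{NS}(X)/p^n$. Thus $\operatorname{im}\iota$ has finite index in $H^2(X,\mu_{p^n})[p^a]$. The same is true for $U^2_n(X)[p^a]$, so the two groups have the same dimension.

b) Take $n=a+1$. Then $t_{a+1}(X)-t_a(X)$ is the dimension of the cokernel of $\iota$. By $(\star)$ this cokernel is an extension of
$$Q_a=\operatorname{Br}(X)[p^{a+1}]/\operatorname{Br}(X)[p^a]$$
by a finite group.

c) Multiplication by $p$ embeds $Q_{a+1}$ into $Q_a$. By b), the sequence $t_0(X),t_1(X),\dots$ therefore increases strictly until it reaches its limit.

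d) A birational morphism of surfaces induces an isomorphism of Brauer groups [Gr]. By $(\star)$ its pullback on $H^2(-,\mu_{p^a})$ has finite kernel and cokernel. $\square$

### 2.2 Self-duality

Theorem 2.1.1 pairs cohomology of degree $2$ with cohomology of degree $3$. For large $n$ a connecting homomorphism identifies their identity components up to isogeny.

**Construction 2.2.1.** The exact sequence $1\to\mu_{p^n}\to\mu_{p^{2n}}\to\mu_{p^n}\to1$ gives a connecting homomorphism $\delta_X:U^2_n(X)\to U^3_n(X)$. We put
$$\lambda_X=\theta_X\circ\delta_X:\ U^2_n(X)\longrightarrow U^2_n(X)^\vee.$$

**Proposition 2.2.2.** *If $t_n(X)=t(X)$, then $\lambda_X$ is surjective with finite kernel.*

*Proof.* The kernel of $\delta_X$ is contained in the image of $H^2(X,\mu_{p^{2n}})\to H^2(X,\mu_{p^n})$. This map lifts
$$p^n:\operatorname{Br}(X)[p^{2n}]\to\operatorname{Br}(X)[p^n].$$
The image of the latter is isomorphic to $\operatorname{Br}(X)[p^{2n}]/\operatorname{Br}(X)[p^n]$, which is finite by 2.1.4b). By $(\star)$, the map $\delta_X$ has finite kernel, and hence so does $\lambda_X$. The source and target of $\lambda_X$ are connected of the same dimension, so $\lambda_X$ is surjective. $\square$

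**Proposition 2.2.3.** *Let $f:Y\to X$ be a separable dominant morphism of surfaces of degree $d$, and put $u=f^*:U^2_n(X)\to U^2_n(Y)$. Then*
$$u^\vee\circ\lambda_Y\circ u=d\cdot\lambda_X.$$

*Proof.* Choose a closed point $x\in X$ over a neighbourhood of which $f$ is finite étale. The class of $x$ in $H^2(X,\nu_n(2))$ comes from cohomology with support in $x$, and this local class is compatible with étale pullback. Its pullback to $Y$ is thus the sum of the classes of $d$ points. Hence $\operatorname{Tr}_Y\circ f^*=d\cdot\operatorname{Tr}_X$.

Pullback commutes with cup products. So the pairing of 2.1.1 on $Y$ pulls back to $d$ times the pairing on $X$. On identity components this reads
$$u^\vee\circ\theta_Y\circ f^*=d\cdot\theta_X\qquad\text{on }U^3_n(X).$$
Now compose with $\delta_X$ and use $f^*\circ\delta_X=\delta_Y\circ u$. $\square$

## 3 Separable covers

We first show that a separable cover is injective on the Brauer group up to a finite group. Then we combine this with section 2.2.

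### 3.1 The classes split by a cover

The argument below is a standard use of the Hochschild–Serre spectral sequence. For base changes of elliptic fibrations the same finiteness is used in [Zo].

**Lemma 3.1.1.** *Let $G$ be a finite group of order $m$. Let $M$ be a $G$-module such that $M[m]$ and $M/mM$ are finite. Then $H^i(G,M)$ is finite for all $i\ge1$.*

*Proof.* Factor multiplication by $m$ as $M\twoheadrightarrow mM\hookrightarrow M$. On $H^i(G,-)$ the kernel of the first map is a quotient of $H^i(G,M[m])$. The kernel of the second is a quotient of $H^{i-1}(G,M/mM)$. Both are finite, and the composite is zero because $m$ annihilates $H^i(G,M)$. $\square$

**Proposition 3.1.2.** *Let $f:Y\to X$ be a separable dominant morphism of surfaces. Then the kernel of $f^*:\operatorname{Br}(X)\to\operatorname{Br}(Y)$ is finite.*

*Proof.* Let $L$ be a Galois closure of $k(Y)/k(X)$, with group $G$ of order $m$. Choose a dense open $V\subset X$ whose normalization $V'$ in $L$ is étale over $V$. The Brauer group of a smooth variety injects into that of its function field [Gr]. Therefore the kernel of $f^*$ embeds into
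$$N=\ker\big(\operatorname{Br}(V)\to\operatorname{Br}(V')\big).$$
The Hochschild–Serre spectral sequence gives an exact sequence
$$H^2(G,\mathcal O(V')^\times)\to N\to H^1(G,\operatorname{Pic}V').$$
It remains to check the hypothesis of 3.1.1 for the two coefficient modules.

Embed $V'$ as an open subset of a surface $Z$. The group $\mathcal O(V')^\times$ is an extension of a finitely generated group by $k^\times$. The group $\operatorname{Pic}Z$ is an extension of a finitely generated group by the $k$-points of an abelian variety. On all these constituents, multiplication by $m$ has finite kernel and cokernel. By the snake lemma this property passes to extensions and to quotients by finitely generated subgroups. As $\operatorname{Pic}V'$ is such a quotient of $\operatorname{Pic}Z$, both modules satisfy the hypothesis. $\square$

**Remark 3.1.3.** Separability is essential. The absolute Frobenius acts on the Brauer group by multiplication by $p$, so it kills $\operatorname{Br}(X)[p]$.

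### 3.2 Growth of the dimension

**Theorem 3.2.1.** *Let $f:Y\dashrightarrow X$ be a separable dominant rational map of surfaces of degree $d=p^ad'$, with $d'$ prime to $p$. Then*
$$t(Y)\ \ge\ t(X)+t_a(X)\ \ge\ t(X)+\min\{a,t(X)\}.$$

*Proof.* The second inequality is 2.1.4c). For the first, 2.1.4d) allows us to blow up $Y$ and assume that $f$ is a morphism. Choose $n\ge\max\{a,1\}$ such that $t_n(X)=t(X)$ and $t_n(Y)=t(Y)$. Consider
$$U^2_n(X)\ \xrightarrow{\ u=f^*\ }\ U^2_n(Y)\ \xrightarrow{\ v=u^\vee\circ\lambda_Y\ }\ U^2_n(X)^\vee.$$

**Claim 1:** *The kernel of $v$ has dimension $t(Y)-t(X)$.*

By 3.1.2 and $(\star)$, the map $u$ has finite kernel. Hence $u^\vee$ is surjective. By 2.2.2 the map $\lambda_Y$ is surjective as well. So $v$ is a surjection from a group of dimension $t(Y)$ to a group of dimension $t(X)$.

**Claim 2:** *The kernel of $v$ has dimension at least $t_a(X)$.*

By 2.2.3 we have $v\circ u=d\cdot\lambda_X$. Thus $u$ maps $U^2_n(X)[p^a]$ into the kernel of $v$. This subgroup has dimension $t_a(X)$ by 2.1.4a). Since $u$ has finite kernel, its image has the same dimension.

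The two claims give the theorem. $\square$

This proves Main Theorem 1.

**Corollary 3.2.2.** *Let $X$ be a surface with $t(X)>0$, and let $f:Y\dashrightarrow X$ be a separable dominant rational map of surfaces.*

*a) If $t(Y)\le t(X)$, then $\deg f$ is prime to $p$. In particular this holds for every separable dominant rational self-map of $X$.*

*b) If $k(Y)/k(X)$ is Galois and $p^a$ divides its degree, then $t(Y)\ge t(X)+a$.*

*Proof.* Part a) is immediate from 3.2.1. For b), choose subgroups $1=P_0\subset\dots\subset P_a$ of the Galois group with $|P_j|=p^j$. Let $Y_j$ be a surface with function field $k(Y)^{P_j}$. By 3.2.1 we have $t(Y_a)\ge t(X)>0$. Applying 3.2.1 again for $j=a,\dots,1$ gives $t(Y_{j-1})\ge t(Y_j)+1$. $\square$

**Remark 3.2.3.** Let $E$ be an elliptic curve over the function field $K$ of a curve over $k$, with associated elliptic surface $\mathcal E$. Then $\operatorname{Br}(\mathcal E)$ is the Tate–Shafarevich group of $E$ [Gr]. A finite separable extension $K'/K$ induces a separable dominant rational map $\mathcal E'\dashrightarrow\mathcal E$ of degree $[K':K]$. So the dimension of the Tate–Shafarevich group, if positive, increases whenever $p$ divides $[K':K]$.

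When $E$ comes from a global function field, this dimension is the $\mu$-invariant along the constant $\mathbb Z_p$-extension, cf. [Ul], [LLSTT].

## 4 Periods

We now turn to supersingular K3 surfaces. The period used here is that of Ogus [Og1], up to a Frobenius twist. We define it for a larger class of surfaces, so that it can be evaluated on a resolution of a rational map.

### 4.1 Surfaces of geometric genus one

For a surface $Z$, let $H(Z)$ be $H^2_{\rm cris}(Z/W)$ modulo torsion. It carries a perfect symmetric pairing and an injective $\phi$-linear map $F$ satisfying
$$\langle Fx,Fy\rangle=p^2\phi\langle x,y\rangle.$$
Put $T(Z)=\{x\in H(Z)\mid Fx=px\}$. The pairing takes values in $\mathbb Z_p$ on $T(Z)$, and the map $T(Z)\otimes_{\mathbb Z_p}W\to H(Z)$ is injective.

**Definition 4.1.1.** The surface $Z$ has *slope one* if $T(Z)$ and $H(Z)$ have the same rank. In this case, writing $T(Z)^\sharp$ for the dual lattice, we have
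$$T(Z)\otimes W\ \subset\ H(Z)\ \subset\ T(Z)^\sharp\otimes W.$$
The *period* $P(Z)$ consists of

- the finite group $A(Z)=T(Z)^\sharp/T(Z)$ with its pairing into $\mathbb Q_p/\mathbb Z_p$, and
- the submodule $K(Z)=H(Z)/(T(Z)\otimes W)$ of $A(Z)\otimes W$.

An isomorphism of periods is an isometry of the finite groups matching the submodules. For $c\in\mathbb Z_p^\times$, let $P(Z)(c)$ be the period obtained by multiplying the pairing by $c$.

**Remark 4.1.2.** Let $X$ be a supersingular K3 surface.

i) One has $T(X)=\operatorname{NS}(X)\otimes\mathbb Z_p$ and $A(X)\cong(\mathbb Z/p)^{2\sigma(X)}\ne0$, cf. [Ar], [Og1], [RS2].

ii) Multiplication by $c\in\mathbb F_p^\times$ on $A(X)$ preserves $K(X)$ and multiplies the pairing by $c^2$. So the isomorphism class of $P(X)(c)$ depends only on the image of $c$ in $\mathbb F_p^\times/\mathbb F_p^{\times2}$.

**Lemma 4.1.3.** *Let $Z$ be a surface.*

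*a) The rank of $F$ on $H(Z)/pH(Z)$ is at most $h^2(Z,\mathcal O_Z)$.*

*b) Let $M\subset H(Z)$ be a submodule on which the pairing is perfect, and assume $FM\subset pM$. Then $T_M=M\cap T(Z)$ is a unimodular $\mathbb Z_p$-lattice, and $M=T_M\otimes W$.*

*Proof.* a) Frobenius annihilates differential forms of positive degree. Its action on the de Rham complex therefore factors through the quotient $\mathcal O_Z$. Hence its rank on $H^2_{\rm dR}(Z)$ is at most $h^2(Z,\mathcal O_Z)$. Now $H^2_{\rm cris}(Z/W)/p$ embeds equivariantly into $H^2_{\rm dR}(Z)$ and surjects equivariantly onto $H(Z)/p$.

b) The $\phi$-linear map $p^{-1}F:M\to M$ preserves the perfect pairing up to $\phi$. Its determinant is thus a unit, so it is bijective. As $k$ is algebraically closed, $M$ has a basis of fixed vectors. Their Gram determinant is a unit. $\square$

**Proposition 4.1.4.** *Let $Z$ be a surface with $h^2(Z,\mathcal O_Z)=1$. Let $g:Z\to X$ be a dominant morphism to a supersingular K3 surface, of degree $d$ prime to $p$. Then $Z$ has slope one, and $g^*$ induces an isomorphism*
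$$P(X)(d)\cong P(Z).$$

*Proof.* The map $g^*:H(X)\to H(Z)$ commutes with $F$ and multiplies the pairing by the unit $d$. It is therefore injective, and there is an orthogonal decomposition
$$H(Z)=g^*H(X)\perp M,$$
with perfect pairing on both summands. Since $F$ is bijective on $g^*H(X)[1/p]$, the complement $M$ is stable under $F$.

On $H(X)/p$ the map $F$ is not zero. Otherwise 4.1.3b) would make $T(X)$ unimodular, contrary to $A(X)\ne0$. By 4.1.3a) the rank of $F$ on $H(Z)/p$ is at most $1$. It follows that $FM\subset pM$.

By 4.1.3b) we get $M=T_M\otimes W$ with $T_M$ unimodular. Thus $T(Z)=g^*T(X)\perp T_M$ has full rank. The second summand contributes neither to $A(Z)$ nor to $K(Z)$, which gives the asserted isomorphism. $\square$

### 4.2 Separable isogeny classes

We use the crystalline Torelli theorem in the following form.

**Theorem 4.2.1** (Ogus [Og2] for $p\ge5$, Bragg and Lieblich [BL1] for $p=3$). *Let $p$ be odd, and let $X$ and $X'$ be supersingular K3 surfaces. If there is an isometry $H(X)\cong H(X')$ commuting with $F$, then $X\cong X'$.*

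**Corollary 4.2.2** (cf. [Og1, §3]). *For odd $p$, supersingular K3 surfaces with isomorphic periods are isomorphic.*

*Proof.* If $P(X)\cong P(X')$, then the Artin invariants agree. Hence the Néron–Severi lattices are isometric [RS2], and so are $T(X)$ and $T(X')$.

Write $T(X)=T_1\perp T_0(p)$ with $T_0$ and $T_1$ unimodular. Then $A(X)\cong T_0/p$, and every isometry of $T_0/p$ lifts to $T_0$ by Hensel's lemma. So the isomorphism of periods is induced by an isometry $\gamma:T(X)\to T(X')$.

The module $H(X)$ is the preimage of $K(X)$ in $T(X)^\sharp\otimes W$, and $F=p(1\otimes\phi)$. The same holds for $X'$. Therefore $\gamma\otimes1$ gives an isometry as in 4.2.1. $\square$

**Theorem 4.2.3.** *Let $Y$ be a surface with $h^2(Y,\mathcal O_Y)=1$. For $i=1,2$ let $f_i:Y\dashrightarrow X_i$ be a separable dominant rational map of degree $d_i$ to a supersingular K3 surface. Then $d_1$ and $d_2$ are prime to $p$, and*
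$$P(X_1)(d_1)\cong P(X_2)(d_2).$$
*In particular $\sigma(X_1)=\sigma(X_2)$. If $p$ is odd and $d_1d_2$ is a square modulo $p$, then $X_1\cong X_2$.*

*Proof.* By 2.1.3 we have $t(Y)\le1=t(X_i)$. So the degrees are prime to $p$ by 3.2.2a).

Choose a sequence of blow-ups $Z\to Y$ on which both maps become morphisms. Then $h^2(Z,\mathcal O_Z)=1$, and 4.1.4 gives
$$P(X_1)(d_1)\cong P(Z)\cong P(X_2)(d_2).$$
The orders of the finite groups give the equality of Artin invariants. If $d_1d_2$ is a square modulo $p$, then $P(X_1)\cong P(X_2)$ by 4.1.2ii), and 4.2.2 applies. $\square$

**Corollary 4.2.4.**

*a) A dominant rational map between supersingular K3 surfaces is separable if and only if its degree is prime to $p$. In that case it preserves the Artin invariant.*

*b) For odd $p$, each class of the equivalence relation generated by these maps contains at most two isomorphism classes of surfaces.*

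*Proof.* A field extension of degree prime to $p$ is separable. Conversely, let $f:X_1\dashrightarrow X_2$ be separable of degree $d$. Apply 4.2.3 to $f$ and the identity of $X_1$. This proves a), and shows that $P(X_1)\cong P(X_2)(d)$.

Let $p$ be odd and fix a non-square $\varepsilon\in\mathbb F_p^\times$. By 4.1.2ii), every surface in the class of $X$ has period $P(X)$ or $P(X)(\varepsilon)$. Now b) follows from 4.2.2. $\square$

**Corollary 4.2.5.** *Let $p$ be odd. A supersingular K3 surface is separably dominated by an abelian surface if and only if it is a Kummer surface.*

*Proof.* A Kummer surface is separably dominated by an abelian surface by definition. Conversely, let $B\dashrightarrow X$ be separable and dominant, with $B$ abelian. Resolve the map by blow-ups $Z\to B$. By 4.2.3 and 4.1.4, the surface $Z$ has slope one and $A(Z)\cong A(X)$ as groups.

The exceptional curves span a unimodular orthogonal complement of $H(B)$ in $H(Z)$. So $B$ is supersingular and $A(B)=A(Z)$. This group has order at most $p^4$ by [Og1, §6]. Hence $\sigma(X)\le2$, and such a surface is Kummer by [Og1, §7]. $\square$

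### 4.3 Sharpness

The next proposition completes the proof of Main Theorem 2.

**Proposition 4.3.1.** *Let $p$ be odd. Among the infinitely many supersingular K3 surfaces of Artin invariant $2$, all but finitely many admit a separable isogeny to a non-isomorphic surface.*

*Proof.* These surfaces form a one-dimensional family, and each is the Kummer surface of a supersingular abelian surface [Og1, §7]. Identify all the groups $A(X)$ with one four-dimensional quadratic space $A$ over $\mathbb F_p$.

By [Og1, §3], the subspace $K(X)$ is an isotropic plane in $A\otimes k$ meeting its image under $1\otimes\phi$ in a line. The isotropic planes form two rulings, each isomorphic to $\mathbb P^1$. Planes meeting in a line belong to different rulings, so $1\otimes\phi$ exchanges the rulings.

**Claim:** *A similitude $\gamma$ of $A$ with non-square multiplier fixes only finitely many isotropic planes in $A\otimes k$.*

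Otherwise $\gamma$ acts trivially on one ruling. It commutes with $1\otimes\phi$, so it acts trivially on the other ruling too. Every isotropic line is the intersection of one plane from each ruling. Thus $\gamma$ fixes all isotropic lines and is a scalar in $\mathbb F_p^\times$. Its multiplier is then a square, which proves the claim.

There are only finitely many similitudes of $A$, and $K(X)$ determines $X$ by 4.2.2. Choose an odd prime $\ell$ that is a non-square modulo $p$. By the claim, $P(X)\not\cong P(X)(\ell)$ for all but finitely many $X$.

For such an $X=\operatorname{Km}(B)$, let $B'$ be the quotient of $B$ by a subgroup of order $\ell$, and put $X'=\operatorname{Km}(B')$. The induced map $X\dashrightarrow X'$ is separable of degree $\ell$. By 4.2.3 we have $P(X)\cong P(X')(\ell)$. Hence $X'\not\cong X$. $\square$

**Example 4.3.2.** We show that equality occurs in Main Theorem 1 with $a>0$, and that Main Theorem 2a) fails for $h^2(Y,\mathcal O_Y)=2$.

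Let $p$ be odd. By [MB] there is a smooth curve $C$ of genus $2$ whose Jacobian $J$ is supersingular but not superspecial. Choose an elliptic curve $E'\subset J$ and put $E=J/E'$. The quotient map $J\to E$ is smooth, and $H^0(J,\Omega^1)=H^0(C,\Omega^1)$. So the composite $h:C\to E$ is non-constant and separable.

If $\deg h$ were prime to $p$, the identity $h_*h^*=\deg h$ would give $J[p]\cong E[p]\times E'[p]$. Then $J$ would be superspecial. Hence $p$ divides $\deg h$, and
$$Y=C\times E\ \longrightarrow\ E\times E\ \dashrightarrow\ X=\operatorname{Km}(E\times E)$$
is separable of degree divisible by $p$. Here $h^2(Y,\mathcal O_Y)=2$, and 2.1.3 gives $t(Y)=2=t(X)+t_a(X)$.

Two questions are not answered by these methods.

**Problem 4.3.3.** Let $p$ be odd and $\sigma(X)\ge3$. The only possible second member of the separable isogeny class of $X$ is a surface with period $P(X)(\varepsilon)$. We do not determine for which $X$ it is reached. By 4.2.3, this requires an isogeny whose degree is a non-square modulo $p$. Multiplication maps on genus one fibrations do not help, since their degrees are squares.

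**Problem 4.3.4.** For odd $p$ it remains open whether a general supersingular K3 surface of Artin invariant $10$ is dominated by one of smaller Artin invariant. By [Zo] this is equivalent to its unirationality. Corollary 4.2.4 forces any such map to be inseparable, and for inseparable maps the finiteness in 3.1.2 fails.
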